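\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\B{\mathcal B}
\def\N{\mathcal N}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The repetitivity threshold for rectifiability of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Delone set in $\RR^d$, $d\geq2$, whose repetitivity function is eventually at most $\kappa\,r(\log r\,\log\log r)^{1/d}$ is bi-Lipschitz equivalent to $\ZZ^d$ if the constant $\kappa$ is small, and need not be if $\kappa$ is large. More generally, for every non-decreasing function $\omega$, we give an integral condition which is necessary and sufficient for all Delone sets with repetitivity function $O(r\omega(r))$ to be bi-Lipschitz equivalent to $\ZZ^d$. In every dimension $d\geq 1$, the divergence of the same integral is necessary and sufficient for all these sets to have uniform patch frequencies.
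\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of the Euclidean space $\RR^d$ is a \emph{Delone set} if the distances between its points are bounded away from zero and the distance to $X$ is a bounded function on $\RR^d$. It is \emph{rectifiable}, or \emph{bi-Lipschitz equivalent to $\ZZ^d$}, if there are a bijection $F:X\to\ZZ^d$ and a constant $K\geq1$ with
\[K^{-1}|x-y|\leq|F(x)-F(y)|\leq K|x-y|\qquad\text{for all }x,y\in X.\]

Furstenberg and Gromov asked whether all Delone sets are rectifiable. For $d\geq2$ the answer is negative, as was shown by Burago and Kleiner \cite{BK} and by McMullen \cite{M}. Burago and Kleiner \cite{BK1} then proved that a planar Delone set is rectifiable when its density in large squares converges fast enough.

A different measure of order comes from the theory of quasicrystals. The repetitivity function $M_X(r)$ tells how far one may have to look to find a copy of a given patch of radius $r$. Lagarias and Pleasants \cite{LP} proved that linearly repetitive sets, those with $M_X(r)=O(r)$, have uniform patch frequencies with a power rate of convergence. They also built a set without uniform patch frequencies for which $M_X(r)=O(r(\log r)^{2/d}(\log\log\log r)^{4/d})$.

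Aliste-Prieto, Coronel and Gambaudo \cite{ACG} extended the criterion of \cite{BK1} to all dimensions and deduced that linearly repetitive Delone sets are rectifiable. Repetitivity alone does not suffice: counterexamples were found by Cortez and Navas \cite{CN}, who raised the problem of determining which repetitivity functions a non-rectifiable set can have \cite[Remark 14]{CN}.

More recently, this problem has been approached from both sides. Inoquio-Renteria and Viera \cite[Theorem B]{IV} obtained rectifiability for repetitivity $r(\log r)^p$ with $p<1/d$. Bhat and Dymond \cite{BD} constructed a non-rectifiable set with $M_X(r)=o(r(\log r/\log\log r)^p)$ for every $p>2/d$. The range in between, including the case $M_X(r)=O(r(\log r)^{1/d})$ singled out in \cite{BD}, was left open.

In this paper we close this gap. The transition occurs at
\[r\,(\log r\,\log\log r)^{1/d},\]
and we decide, for every non-decreasing $\omega$, whether the bound $M_X(r)=O(r\omega(r))$ forces rectifiability. We do the same for uniform patch frequencies. Both results come from one fact. When $M_X(r)/r\leq\omega$ over a long range of scales, the oscillation of the density loses on average a proportion at least of order $\omega^{-d}\log\omega$ each time the scale doubles, and this order is optimal. The method of \cite{LP}, on which \cite{ACG} and \cite{IV} rely, gives $\omega^{-d}/\log\omega$.

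\section{Definitions and results}\label{sec:defs}

\subsection{Repetitivity and rectifiability}
Let $X$ be a Delone set in $\RR^d$ and let $B(x,r)$ denote a closed Euclidean ball. The \emph{patch} of radius $r$ centered at $x\in X$ is $X\cap B(x,r)$. It \emph{occurs} at $y\in X$ if $X\cap B(y,r)$ is its translate by $y-x$. The \emph{repetitivity function} $M_X(r)$ is the least $M\in[0,\infty]$ such that every patch of radius $r$ occurs at some point of every closed ball of radius $M$.

We call \emph{gauge} any non-decreasing function $\omega:[1,\infty)\to[3,\infty)$, and we set
\[I_\omega(t)=\int_1^t\frac{\log\omega(r)}{\omega(r)^d}\,\frac{dr}{r}.\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\geq2$ and let $\omega$ be a gauge. The following are equivalent:
\begin{enumerate}
\item every Delone set $X$ in $\RR^d$ with $M_X(r)=O(r\omega(r))$ is rectifiable;
\item $I_\omega(t)/\log\log t\to\infty$ as $t\to\infty$.
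\end{enumerate}
Moreover, there are constants $0<\kappa_1<\kappa_2$, depending only on $d$, with the following property. Every Delone set in $\RR^d$ satisfying
\begin{equation}\label{eq:threshold}
M_X(r)\leq\kappa\,r\,(\log r\,\log\log r)^{1/d}\qquad\text{for all large }r
\end{equation}
with $\kappa=\kappa_1$ is rectifiable, and some Delone set satisfying \eqref{eq:threshold} with $\kappa=\kappa_2$ is not.
\end{thm}

\begin{rem}
Constant gauges give the main theorem of \cite{ACG}, and the gauges of order $(\log r)^p$ with $p<1/d$ give \cite[Theorem B]{IV}. By Theorem \ref{thm:main}, the bound $M_X(r)=O(r(\log r)^p)$ forces rectifiability exactly when $p\leq1/d$. We do not determine the critical value of $\kappa$ in \eqref{eq:threshold}.
\end{rem}

\subsection{Patch frequencies}
Cubes always have their sides parallel to the axes. We write $l(U)$ for the side of a cube $U$, and $\N(Y,U)$ for the number of points of a set $Y$ in $U$. The set $X$ has \emph{uniform patch frequencies} if, whenever $Y$ is the set of points where a given patch occurs, $\N(Y,U)/l(U)^d$ converges to a constant as $l(U)\to\infty$, uniformly in the position of $U$. For repetitive sets this amounts to unique ergodicity of the translation action on the hull, see \cite{LP}.

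\begin{thm}\label{thm:2}
Let $d\geq1$ and let $\omega$ be a gauge. All Delone sets $X$ in $\RR^d$ with $M_X(r)=O(r\omega(r))$ have uniform patch frequencies if and only if $I_\omega$ is unbounded.
\end{thm}

\begin{rem}
For instance, the bound $M_X(r)=O(r(\log r)^{1/d}(\log\log r)^{p/d})$ forces uniform patch frequencies exactly when $p\leq2$. For $d\geq 2$, it forces rectifiability exactly when $p<1$.
\end{rem}

We close this section with some notation. The Euclidean norm is $|\cdot|$, the supremum norm is $\norm{\cdot}$, and $Q(x,r)=x+[-r,r]^d$. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. Constants implied by $O(\cdot)$ may also depend on the sets and the gauge. We put $\varphi(t)=t^{-d}\log t$, which is decreasing and less than $1$ on $[3,\infty)$. Since $\log\omega\geq1$, for every $A\geq1$ we have
\begin{equation}\label{eq:scaling}
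A^{-d}I_\omega\leq I_{A\omega}\leq A^{-d}(1+\log A)\,I_\omega.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

The only result that we use without proof is the following criterion, due to Burago and Kleiner \cite{BK1} for $d=2$ and to Aliste-Prieto, Coronel and Gambaudo in general.

\begin{thm}[{\cite[Theorem 3.1]{ACG}}]\label{thm:BK}
Let $X$ be a Delone set in $\RR^d$, $d\geq2$, and let $\rho>0$. Let $E_\rho(k)$ be the supremum of
\[\max\left(\frac{\rho k^d}{\N(X,U)},\frac{\N(X,U)}{\rho k^d}\right)\]
over the cubes $U$ of side $k$ with vertices in $\ZZ^d$. If $\prod_{m\geq1}E_\rho(2^m)<\infty$, then $X$ is rectifiable.
\end{thm}

We check this criterion by means of the next estimate, proved in Appendix A (Section \ref{sec:A}).

\begin{thm}\label{thm:disc}
For every $d\geq1$ there is $c_0>0$ with the following property. Let $\omega$ be a gauge and let $X$ be a Delone set in $\RR^d$ with $M_X(r)\leq r\omega(r)$ for all large $r$. Let $Y$ be $X$, or the set of points where a given patch of $X$ occurs. Then there is $\rho>0$ such that, for all cubes $U$ of side $l\geq1$,
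\[\left|\frac{\N(Y,U)}{l^d}-\rho\right|=O\bigl(e^{-c_0I_\omega(l)}\bigr).\]
\end{thm}

The counterexamples are constructed in Appendix B (Section \ref{sec:B}).

\begin{thm}\label{thm:ex}
For every $d\geq1$ there are $C_0,\gamma>0$ such that the following holds for every gauge $\omega$.
\begin{enumerate}[(a)]
\item If $I_\omega$ is bounded, there is a Delone set $X$ in $\RR^d$ without uniform patch frequencies such that $M_X(r)\leq C_0r\omega(r)$ for all $r\geq1$.
\item If $d\geq2$ and $\liminf_{t\to\infty}I_\omega(t)/\log\log t<\gamma$, there is a non-rectifiable Delone set $X$ in $\RR^d$ such that $M_X(r)\leq C_0r\omega(r)$ for all $r\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that
\begin{equation}\label{eq:suff}
M_X(r)\leq r\omega(r)\text{ for large }r\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{I_\omega(t)}{\log\log t}>\frac1{c_0}.
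\end{equation}
By Theorem \ref{thm:disc}, there are $\rho>0$ and $p>1$ such that $\N(X,U)/l^d=\rho+O((\log l)^{-p})$ for cubes of large side $l$. A homothety preserves this property, with a new $\rho$, so we may assume that every cube of side $1$ meets $X$. Then all the numbers $E_\rho(2^m)$ are finite and $E_\rho(2^m)=1+O(m^{-p})$. By Theorem \ref{thm:BK}, $X$ is rectifiable.

If (2) holds and $M_X(r)=O(r\omega(r))$, then by \eqref{eq:scaling} the conditions \eqref{eq:suff} hold for a gauge $A\omega$. This gives (1). If (2) fails, then by \eqref{eq:scaling} Theorem \ref{thm:ex}(b) applies to $A\omega$ for $A$ large, so (1) fails.

Finally, let $\omega$ be a gauge equal to $\kappa(\log r\log\log r)^{1/d}$ for large $r$. Then $\varphi(\omega(r))\sim1/(d\kappa^d\log r)$, and therefore
\[\lim_{t\to\infty}\frac{I_\omega(t)}{\log\log t}=\frac1{d\kappa^d}.\]
Thus we can take any $\kappa_1<(c_0/d)^{1/d}$ and any $\kappa_2>C_0(d\gamma)^{-1/d}$.
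\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Suppose that $I_\omega$ is unbounded and that $M_X(r)\leq Ar\omega(r)$ for large $r$, with $A\geq1$. By \eqref{eq:scaling}, $I_{A\omega}(t)\to\infty$. Theorem \ref{thm:disc}, applied to $A\omega$, shows that $X$ has uniform patch frequencies. The converse is Theorem \ref{thm:ex}(a).\qed

\section{Appendix A: proof of Theorem \ref{thm:disc}}\label{sec:A}

As in \cite{LP}, we show that the gap between the largest and the smallest density shrinks because dense regions have to contain sparse patches. The new point is to count how many essentially different dense and sparse patches there are. If the gap shrinks slowly, this number has to grow, while repetitivity keeps it bounded. The proof has four steps.

\medskip\noindent$\bullet$ \emph{Densities and separated families.}
For arbitrary $x,y\in\RR^d$, write $x\sim_ry$ if $(X-x)\cap Q(0,r)=(X-y)\cap Q(0,r)$. This is an equivalence relation, and
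\begin{equation}\label{eq:shift}
x\sim_ry\ \text{ and }\ \norm v\leq s\leq r\quad\Longrightarrow\quad x+v\sim_{r-s}y+v.
\end{equation}
Put $r_k=4^k$, let $u_k$ be $r_k^{-d}$ times the indicator function of $Q(0,r_k/2)$, and let $\nu$ be the counting measure of $Y$. Define
\[g_k=\nu*u_0*\dots*u_k,\qquad a_k=\inf g_k,\qquad b_k=\sup g_k,\qquad\delta_k=b_k-a_k.\]
Since $g_{k+1}=g_k*u_{k+1}$, the bounded intervals $[a_k,b_k]$ are nested. The kernel $u_0*\dots*u_k$ is supported in $Q(0,2r_k/3)$, and whether a point lies in $Y$ is determined by $X$ within a fixed distance of that point. So there is $k_0$ such that
\begin{equation}\label{eq:local}
x\sim_{r_k}y\quad\Longrightarrow\quad g_k(x)=g_k(y)\qquad(k\geq k_0).
\end{equation}
We say that a level $k\geq k_0$ is \emph{$\Omega$-repetitive} if for all $x,z\in\RR^d$ there is $y\in Q(z,\Omega r_k)$ with $y\sim_{12r_k}x$.

The two sets
\[H_k^+=\{g_k\geq(a_k+b_k)/2\},\qquad H_k^-=\{g_k\leq(a_k+b_k)/2\}\]
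are non-empty and cover $\RR^d$. Call a set $E\subset\RR^d$ \emph{$k$-separated} if $\norm{x'-y'}>2r_k$ whenever $x,y$ are distinct points of $E$, $x'\sim_{12r_k}x$ and $y'\sim_{12r_k}y$. Let $N_k^\pm$ be the largest cardinality of a $k$-separated subset of $H_k^\pm$, and let $N_k=\min(N_k^+,N_k^-)$. If $k$ is $\Omega$-repetitive, then
\begin{equation}\label{eq:Nbound}
1\leq N_k^\pm\leq(\Omega+1)^d.
\end{equation}
Indeed, each point $x$ of a $k$-separated set is $\sim_{12r_k}$-equivalent to some $x'\in Q(0,\Omega r_k)$, and the cubes $Q(x',r_k)$ are disjoint.

\medskip\noindent$\bullet$ \emph{The main inequality.}
In this step and the next one we fix $\Omega\geq4^{15}$ and set
\[L=\lfloor\tfrac13\log_4\Omega\rfloor\geq5,\qquad\bar N_n=\min_{n<j\leq n+L}N_j.\]

\begin{lemma}\label{lem:key}
If the levels $n,\dots,n+5L$ are $\Omega$-repetitive and $\delta_n>0$, then
\[\frac{\delta_n-\delta_{n+5L}}{\delta_n}\geq c\,\frac{L^2}{\Omega^d}\,\min\left(\frac{\bar N_n}{\bar N_{n+2L}},L\right).\]
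\end{lemma}

\begin{proof}
Put $m=n+5L$ and $N=\bar N_n$, and choose $k$ with $n+2L<k\leq n+3L$ and $N_k=\bar N_{n+2L}$. The argument will not use the positivity of $\nu$, so after replacing $\nu$ by $-\nu$ if necessary we may assume that $N_k=N_k^+$. Since $L^3\leq\Omega^d$, we may also assume that $(\delta_n-\delta_m)/\delta_n<1/2$. Fix any $\eps>(\delta_n-\delta_m)/\delta_n$. It is enough to prove that
\begin{equation}\label{eq:goal}
\eps\,\Omega^d\geq c\,L^2\min(N/N_k,L).
\end{equation}

Consider the non-negative function $h=(b_n-g_n)/\delta_n$. For $n<j\leq m$ we have
\[h*u_{n+1}*\dots*u_j=(b_n-g_j)/\delta_n.\]
The kernel $u_{n+1}*\dots*u_j$ is supported in $Q(0,r_j)$, is at most $r_j^{-d}$, and equals $r_j^{-d}$ on $Q(0,r_j/3)$. On $H_j^-$ we have $b_n-g_j\geq\delta_j/2\geq\delta_n/4$. Hence
\begin{equation}\label{eq:mass}
\int_{Q(y,r_j)}h\geq\frac{r_j^d}4\qquad(y\in H_j^-,\ n<j\leq m).
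\end{equation}
Since $b_n-b_m\leq\delta_n-\delta_m$, there is a point $x_0$ with $b_n-g_m(x_0)\leq\eps\delta_n$. The integral of $h$ over $Q(x_0,r_m/3)$ is then at most $\eps r_m^d$. Let
\[\Gamma=(x_0+2r_k\ZZ^d)\cap Q(x_0,r_m/4).\]
The cubes $Q(x,r_k)$, $x\in\Gamma$, cover $Q(x_0,r_m/4)$. The cubes $Q(x,6r_k)$ lie in $Q(x_0,r_m/3)$ and have bounded overlap, so
\begin{equation}\label{eq:total}
\sum_{x\in\Gamma}\int_{Q(x,6r_k)}h\leq C\eps r_m^d.
\end{equation}

We now sort the points of $\Gamma$ into classes. Let $\Gamma_*=\Gamma\setminus H_k^+$. Let $E\subset H_k^+$ be a $k$-separated set with $N_k$ elements, and let $x\in\Gamma\cap H_k^+$. By maximality of $E$, there are $\tau\in E$, $x'\sim_{12r_k}x$ and $\tau'\sim_{12r_k}\tau$ with $\norm{x'-\tau'}\leq2r_k$. Setting $v_x=x'-\tau'$ and using \eqref{eq:shift}, we get
\begin{equation}\label{eq:type}
x\sim_{10r_k}\tau+v_x,\qquad\norm{v_x}\leq2r_k.
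\end{equation}
Choosing one such $\tau$ for each $x$ partitions $\Gamma\setminus\Gamma_*$ into sets $\Gamma_\tau$, $\tau\in E$. Define
\[\lambda_\tau=\Bigl(\frac{16\Omega}{r_m}\Bigr)^d\#\Gamma_\tau,\qquad\lambda_*=\Bigl(\frac{16\Omega}{r_m}\Bigr)^d\#\Gamma_*,\qquad W_\tau=\int_{Q(\tau,4r_k)}h.\]
For $x\in\Gamma_\tau$, relations \eqref{eq:shift}, \eqref{eq:local} and \eqref{eq:type} give
\[W_\tau\leq\int_{Q(\tau+v_x,6r_k)}h=\int_{Q(x,6r_k)}h.\]
To the points of $\Gamma_*$ we can apply \eqref{eq:mass} at level $k$. Thus \eqref{eq:total} yields
\begin{equation}\label{eq:budget}
\sum_{\tau\in E}\lambda_\tau W_\tau\leq C\eps\Omega^d\qquad\text{and}\qquad\lambda_*r_k^d\leq C\eps\Omega^d.
\end{equation}
If $\lambda_*r_{n+L}^d>1/2$, the second inequality gives $\eps\Omega^d\geq c\,4^{L}\geq cL^3$, which implies \eqref{eq:goal}. So we assume that $\lambda_*r_{n+L}^d\leq1/2$.

Fix $j$ with $n<j\leq n+L$, and a $j$-separated set $E_j\subset H_j^-$ with $N$ elements. Say that $f\in E_j$ is \emph{visible} from $x\in\Gamma$ if $y\sim_{12r_j}f$ for some $y\in Q(x,r_k)$. Let $E_j(\tau)$ be the set of those $f\in E_j$ which are visible from at least one point of $\Gamma_\tau$. By \eqref{eq:shift} and \eqref{eq:type}, for each $f\in E_j(\tau)$ there is $y_f\in Q(\tau,3r_k)$ with $y_f\sim_{12r_j}f$. The points $y_f$ belong to $H_j^-$, and the cubes $Q(y_f,r_j)$ are disjoint subsets of $Q(\tau,4r_k)$. By \eqref{eq:mass},
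\begin{equation}\label{eq:few}
\frac{\#E_j(\tau)}N\leq\min\Bigl(1,\frac{4W_\tau}{Nr_j^d}\Bigr).
\end{equation}

On the other hand, each $f\in E_j$ is visible from many points. Since $4^{3L}\leq\Omega<4^{3L+3}$, we have $r_k\leq\Omega r_j\leq r_m/16$. Given $z\in Q(x_0,r_m/8)$, there is $y\in Q(z,\Omega r_j)\subset Q(x_0,r_m/4)$ with $y\sim_{12r_j}f$. So $f$ is visible from some $x\in\Gamma$ with $\norm{x-z}\leq2\Omega r_j$. Comparing volumes, we see that $f$ is visible from at least $(r_m/(16\Omega r_j))^d$ points of $\Gamma$. Therefore
\[\lambda_*r_j^d+\sum_{\tau:\,f\in E_j(\tau)}\lambda_\tau r_j^d\geq1,\qquad\text{and so}\qquad\sum_{\tau:\,f\in E_j(\tau)}\min(1,\lambda_\tau r_j^d)\geq\frac12.\]
Averaging over $f\in E_j$ and using \eqref{eq:few}, we obtain
\[\frac12\leq\sum_{\tau\in E}\min(1,\lambda_\tau r_j^d)\min\Bigl(1,\frac{4W_\tau}{Nr_j^d}\Bigr)\leq\sum_{\tau\in E}\min\Bigl(\lambda_\tau r_j^d,\frac{4W_\tau}{Nr_j^d}\Bigr).\]

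We add these inequalities for the $L$ values of $j$. For $\alpha,\beta\geq0$, summing two geometric series gives $\sum_j\min(\alpha r_j^d,\beta r_j^{-d})\leq3\sqrt{\alpha\beta}$. With the Cauchy--Schwarz inequality and \eqref{eq:budget}, this leads to
\[\frac L2\leq6\sum_{\tau\in E}\Bigl(\frac{\lambda_\tau W_\tau}N\Bigr)^{1/2}\leq C\Bigl(\frac{N_k\,\eps\,\Omega^d}N\Bigr)^{1/2},\]
and \eqref{eq:goal} follows.
\end{proof}

\noindent$\bullet$ \emph{Eliminating the numbers $\bar N_n$.}
The ratios in Lemma \ref{lem:key} telescope, so they cannot all be small.

\begin{prop}\label{prop:decay}
If the levels $n,\dots,n+3L^2$ are $\Omega$-repetitive, then
\[\delta_{n+3L^2}\leq\delta_n\exp(-cL^3\Omega^{-d}).\]
\end{prop}

\begin{proof}
We may assume that $\delta_{n+3L^2}>0$. For $0\leq t<L$, put $n_t=n+2Lt$ and $x_t=\bar N_{n_t}/\bar N_{n_t+2L}$. By \eqref{eq:Nbound}, $\prod_tx_t\geq(\Omega+1)^{-d}\geq4^{-4dL}$. The inequality of arithmetic and geometric means gives $\sum_tx_t\geq4^{-4d}L$. Hence $\sum_t\min(x_t,L)\geq4^{-4d}L$, this being obvious if some $x_t$ exceeds $L$.

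The intervals $[n_t,n_t+5L]$ lie in $[n,n+3L^2]$ and cover each point at most three times. As $\log(a/b)\geq(a-b)/a$, Lemma \ref{lem:key} gives
\[3\log\frac{\delta_n}{\delta_{n+3L^2}}\geq\sum_{t=0}^{L-1}\log\frac{\delta_{n_t}}{\delta_{n_t+5L}}\geq c\,\frac{L^2}{\Omega^d}\sum_{t=0}^{L-1}\min(x_t,L)\geq c\,\frac{L^3}{\Omega^d}.\qedhere\]
\end{proof}

\noindent$\bullet$ \emph{Summing over the scales.}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $n$ be large and set $\Omega=4^{15}\sqrt d\,\omega(r_{4n})$. Every level $k\in[n,2n]$ is $\Omega$-repetitive. Indeed, given $x$ and $z$, pick $x'\in X$ with $|x-x'|\leq r_k$. The patch of radius $13\sqrt d\,r_k$ centered at $x'$ occurs at a point $y'$ with $|y'-z|\leq13\sqrt d\,r_k\,\omega(r_{4n})$, and we take $y=y'+x-x'$.

If $n\geq3L^2$, we apply Proposition \ref{prop:decay} $\lfloor n/(3L^2)\rfloor$ times and get $\delta_{2n}\leq\delta_n\exp(-cn\varphi(\Omega))$. If $n<3L^2$, then $\Omega\geq4^{\sqrt n}$ and so $n\varphi(\Omega)\leq1/n$. Furthermore, since $\varphi\circ\omega$ is non-increasing,
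\[n\varphi(\Omega)\geq c\,n\varphi(\omega(r_{4n}))\geq c\,\bigl(I_\omega(r_{8n})-I_\omega(r_{4n})\bigr).\]
Hence there is $c_0\in(0,1/2]$, depending only on $d$, such that in both cases
\[\delta_{2n}\leq\delta_n\exp\Bigl(\frac1n-c_0\bigl(I_\omega(r_{8n})-I_\omega(r_{4n})\bigr)\Bigr).\]
It follows that $\delta_n=O(\exp(-c_0I_\omega(r_{4n})))$ as $n$ runs over the powers of $2$.

Let $\rho$ belong to all the intervals $[a_k,b_k]$. By repetitivity $Y$ is a Delone set, so $a_k>0$ for large $k$, and $\rho>0$. Given a cube $U$ of large side $l$, let $n$ be the power of $2$ with $r_{2n}\leq l<r_{4n}$. Only the points of $Y$ within distance $r_n$ of $\partial U$, for the supremum norm, contribute to $\N(Y,U)-\int_Ug_n$. This difference is therefore $O(r_nl^{d-1})=O(l^{d-1/2})$, and
\[\left|\frac{\N(Y,U)}{l^d}-\rho\right|\leq\delta_n+O(l^{-1/2})=O\bigl(e^{-c_0I_\omega(l)}\bigr),\]
because $I_\omega(l)\leq\log l$. For bounded $l$ the estimate is trivial.
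\end{proof}

\section{Appendix B: proof of Theorem \ref{thm:ex}}\label{sec:B}

We construct a function $\xi:\ZZ^d\to\{0,1\}$ and take the Delone set
\begin{equation}\label{eq:X}
X=\ZZ^d\cup\{z+(\tfrac12,\dots,\tfrac12)\mid\xi(z)=1\}.
\end{equation}
At each scale there are two basic blocks with different densities. Each has at its center a much smaller catalogue, which contains all the patterns of a still smaller size. Securing repetitivity by placing a list of configurations inside every block is a known device, see for instance \cite{BD}. Here a catalogue is inserted at every scale of a geometric progression, and it only has to list $O(\log\omega)$ blocks. The obstruction to rectifiability is a version of the nested checkerboards of Burago and Kleiner \cite{BK}; discrete and quantitative forms of their argument appear in \cite{CN} and \cite{DK}. There are five steps.

\medskip\noindent$\bullet$ \emph{The parameters.}
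Fix a power $q$ of $3$ with $q\geq2^{2^d+1}+5$. Let $H(w)$ be the least positive integer with $q^{dH(w)}\geq10w$. Fix a positive integer $w_*$ such that $2+H(2w)\leq w/4$ for all $w\geq w_*$. For $n\geq0$, set
\[v_n=w_*+\bigl\lceil\log_q\omega(q^{\max(n-2,0)})\bigr\rceil,\qquad w_n=\min_{0\leq i\leq n}(v_i+n-i),\qquad h_n=H(w_n).\]
Then $w_*\leq w_n\leq v_n$ and $w_{n+1}-w_n\in\{0,1\}$. The sequence $\theta_n=w_nq^{-dw_n}$ is non-increasing, and
\begin{equation}\label{eq:Theta}
\Theta_k:=\sum_{n=0}^k\theta_n\leq\sum_{i=0}^k\sum_{t\geq0}(v_i+t)q^{-d(v_i+t)}\leq C\sum_{i=0}^kv_iq^{-dv_i}\leq C\bigl(1+I_\omega(q^k)\bigr).
\end{equation}

The checkerboards occupy a sparse family of ranges of scales. For an integer $\beta\geq q^{40d}$, let $N_\beta$ be the largest power of $q$ not exceeding $\beta^{1/(40d)}$, and put
\[s_\beta=2\log_qN_\beta,\qquad J_\beta=[\beta,\beta+s_\beta N_\beta].\]
The interval $J_\beta$ contains at most $N_\beta^2$ integers and lies in $[\beta,2\beta]$. Let $\B$ be a set of such integers, to be chosen in the last step, satisfying
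\begin{equation}\label{eq:B}
s_\beta\leq w_\beta/8\ \text{ for }\beta\in\B,\qquad\beta'\geq4\beta\ \text{ for }\beta<\beta'\text{ in }\B.
\end{equation}
It may be empty, and it is empty if $d=1$. Put $\sigma_n=2s_\beta$ if $n\in J_\beta$ with $\beta\in\B$, and $\sigma_n=0$ otherwise. Define
\[u(n)=n+2+h_{n+1}+\sigma_n.\]
By \eqref{eq:B} and the choice of $w_*$, both $\sigma_n$ and $2+h_{n+1}$ are at most $w_n/4$. In particular $w_{u(n)}\leq2w_n$, and we get
\begin{equation}\label{eq:u}
u(n)\leq n+w_n/2,\qquad u(n)+h_{u(n)}\leq n+w_n.
\end{equation}
Finally, for $k\geq w_0$, let $n(k)$ be the largest $n$ with $n+w_n\leq k$, and put $j(k)=u(n(k))$. The map $k\mapsto n(k)$ takes each value at most twice, and sends $n+w_n$ to $n$. By maximality, $n(k)\geq k-w_{n(k)+1}\geq k-w_k$. Together with \eqref{eq:u}, this gives
\begin{equation}\label{eq:j}
\max(0,k-w_k)\leq j(k)<k.
\end{equation}

\medskip\noindent$\bullet$ \emph{The blocks.}
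A \emph{block of level $k$} is a map $\{0,\dots,q^k-1\}^d\to\{0,1\}$. For $i\leq k$, it is an array of blocks of level $i$, called its \emph{$i$-cells} and indexed by $p\in\{0,\dots,q^{k-i}-1\}^d$. A cell is a \emph{boundary cell} if some coordinate of $p$ is $0$ or $q^{k-i}-1$, and an \emph{inner cell} otherwise.

By induction on $k\geq0$ we define the following blocks of level $k$, in this order. The index $\alpha$ ranges over $\{0,1\}$, and the blocks $P_k^0,P_k^1$ are called \emph{plain}.

\begin{enumerate}[(i)]
\item \emph{The catalogue $R_k$.} We let $R_0$ be the symbol $0$. For $k\geq1$, three inner $(k-1)$-cells of $R_k$ are $R_{k-1}$, $Z_{k-1}$ and $G_{k-1}$. The other cells are plain, and are chosen so that each of the $2^{2^d}$ arrays of shape $2\times\dots\times2$ of plain blocks of level $k-1$ appears. The choice of $q$ leaves room for this.

\item \emph{The blocks $T^\alpha_{k,j}$, for $\max(0,k-w_k)\leq j\leq k$.} We let $T^\alpha_{k,k}=R_k$. For $j<k$, the central $(k-1)$-cell of $T^\alpha_{k,j}$ is $T^\alpha_{k-1,j}$ and all the others are $P^\alpha_{k-1}$. This makes sense because $k-w_k$ is non-decreasing.

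\item \emph{The plain blocks.} For $k<w_0$, $P_k^\alpha$ is constant equal to $\alpha$. For $k\geq w_0$, $P_k^\alpha=T^\alpha_{k,j(k)}$, which is defined by \eqref{eq:j}. The blocks in (i)--(iii) are the \emph{tiles} of level $k$. There are at most $2w_k+3$ of them.

\item \emph{The list $Z_k$.} If $k=i+h_i$ for some $i\geq0$, necessarily unique, then $Z_k$ is an array of tiles of level $i$. Its cells with $p_1\equiv2\pmod3$ are $R_i$, and every tile of level $i$ appears among the other cells. This is possible since $q^{dh_i}\geq10w_i$. For all other $k$, we let $Z_k=P_k^0$.

\item \emph{The checkerboard $G_k$.} Suppose that $k=\beta+ts$, where $\beta\in\B$, $s=s_\beta$, $N=N_\beta$ and $1\leq t\leq N$. Then the $(k-s)$-cell of $G_k$ with index $p\in\{0,\dots,N^2-1\}^d$ is
\[\begin{cases}
G_{k-s}&\text{if it is an inner cell and }p_2\equiv1\pmod3,\\
R_{k-s}&\text{if it is an inner cell and }p_2\equiv2\pmod3,\\
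P^\alpha_{k-s}&\text{otherwise, where }\alpha\equiv\lfloor p_1/N\rfloor\pmod2.
\end{cases}\]
For all other $k$, including $k\in\B$, we let $G_k=P_k^0$.
\end{enumerate}

Two properties will be used repeatedly. The boundary $(k-1)$-cells of a tile of level $k\geq1$ are plain. Also, every tile of level $k\geq1$ other than $R_k$ is an array of tiles of level $k-1$.

Since $R_k$ is an inner cell of $R_{k+1}$, suitable translates of the $R_k$ increase to a function $\xi$ defined on all of $\ZZ^d$. For each $i$, their $i$-cells form a grid. We define $X$ by \eqref{eq:X}.

\medskip\noindent$\bullet$ \emph{The repetitivity function.}
An \emph{$n$-window} of a block, or of $\xi$, is its restriction to a translate of $\{0,\dots,q^n-1\}^d$ contained in its domain, considered up to translation.

\begin{lemma}\label{lem:windows}
Every $n$-window of $\xi$ appears in $R_{u(n)}$.
\end{lemma}

\begin{proof}
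Put $u=u(n)$. The block $R_u$ contains $R_k$, $Z_k$ and $G_k$ for all $k<u$. In particular it contains all the $2\times\dots\times2$ arrays of plain blocks of level $n$ and, as $n+1+h_{n+1}<u$, all the tiles of level $n+1$.

Call a block of level at least $n$ \emph{good} if all its $n$-windows appear in $R_u$, and \emph{framed} if its boundary $n$-cells are plain. Every tile of level greater than $n$ is framed. An array of good framed blocks is again good and framed. Indeed, an $n$-window which is not contained in one of these blocks meets only boundary $n$-cells of them, and at most two in each direction. So it lies in a $2\times\dots\times2$ array of plain blocks of level $n$.

We prove by induction on $k>n$ that the tiles of level $k$ and the blocks $Z_k,G_k$ are good, and that $Z_k,G_k$ are framed if $k\geq u$.

The tiles of level $n+1$ are good, and so is $R_k$ for $k\leq u$. Any other tile of level $k$ is, by the induction hypothesis, an array of good framed blocks of level $k-1$. This settles the case of tiles, and so also the case where $Z_k$ or $G_k$ is plain. For $k<u$, the blocks $Z_k$ and $G_k$ appear in $R_u$. So let $k\geq u$.

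If $k=i+h_i$, then $i>n+1$, so $Z_k$ is an array of good framed tiles.

Suppose that $k=\beta+ts$ as in (v). If $n<\beta$, then $k-s>n$, and either $t=1$ or $k-2s>n$. If $n\geq\beta$, then $n\in J_\beta$, so $k\geq u>n+2s$. In both cases $k-s>n$, and $G_{k-s}$ is either plain or has plain boundary cells of level $k-2s>n$. Thus $G_{k-s}$ is framed, and it is good by induction. Hence $G_k$ is an array of good framed blocks.

This completes the induction. The lemma follows, since every window of $\xi$ lies in $R_k$ for $k$ large.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $k=n+w_n$. Every $(k+1)$-cell of $\xi$ contains a copy of $R_{u(n)}$.
\end{lemma}

\begin{proof}
Put $u=u(n)=j(k)$. Call a block of level $m>k$ \emph{rich} if each of its $(k+1)$-cells contains $R_u$. We show by induction on $m>k$ that the tiles of level $m$ and the blocks $Z_m,G_m$ are rich.

A tile of level $k+1$ contains a plain block of level $k$, which contains $R_{j(k)}=R_u$. A tile of level $m>k+1$ is an array of blocks of level $m-1$ which are rich by induction.

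It remains to consider $Z_m$ or $G_m$ when it is not plain. It is then defined in (iv) or (v) as an array of blocks of some level $i<m$. If $i>k$, these blocks are rich by induction. If $i\leq k$, each $(k+1)$-cell contains an $i$-cell equal to $R_i$, and it suffices to check that $i\geq u$. For $Z_m$, this follows from $i+h_i=m>k\geq u+h_u$, see \eqref{eq:u}. For $G_m$, we have $i=m-s_\beta$ with $\beta\leq i\leq k$. Hence $s_\beta\leq w_k/8\leq w_n/4$, and $i>k-w_n/4\geq u$.
\end{proof}

Let $r\geq1$ and choose $n\geq2$ with $q^{n-2}\leq r<q^{n-1}$. A ball of radius $r$ is covered by the unit cubes $z+[0,1)^d$, with $z$ running over the domain of a single $n$-window. Every ball of radius $2\sqrt d\,q^{n+w_n+1}$ contains all the unit cubes of some $(n+w_n+1)$-cell. By the two lemmas,
\begin{equation}\label{eq:rep}
M_X(r)\leq2\sqrt d\,q^{n+v_n+1}\leq C_0\,r\,\omega(r),\qquad C_0=2\sqrt d\,q^{w_*+4}.
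\end{equation}

\medskip\noindent$\bullet$ \emph{The contrast between the plain blocks.}
Let $\Delta_k$ be the mean value of $P_k^1$ minus the mean value of $P_k^0$. We bound it from below, and then show that rectifiability bounds it from above.

\begin{lemma}\label{lem:contrast}
For every $k\geq0$ we have $\Delta_k\geq\exp\bigl(-C\sum_{n=0}^k\theta_nq^{d\sigma_n}\bigr)$.
\end{lemma}

\begin{proof}
For $k<w_0$ we have $\Delta_k=1$. For $k\geq w_0$, the blocks $P_k^0$ and $P_k^1$ have the same center $R_{j(k)}$, and (ii) gives
\[\Delta_k=(q^d-1)\sum_{t=1}^{k-j(k)}q^{-dt}\Delta_{k-t}.\]
The coefficients are positive and add up to $1-\eps_k$, where $\eps_k=q^{-d(k-j(k))}\leq1/2$. By induction,
\[\Delta_k\geq\prod_{i=w_0}^k(1-\eps_i)\geq\exp\Bigl(-2\sum_{i=w_0}^k\eps_i\Bigr).\]
If $n(i)=n$, then $i-j(i)\geq w_n-2-h_{n+1}-\sigma_n$. As $q^{dh_{n+1}}\leq Cw_n$, we get $\eps_i\leq C\theta_nq^{d\sigma_n}$. Each $n$ comes from at most two values of $i$, and the lemma follows.
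\end{proof}

\begin{lemma}\label{lem:stretch}
Suppose that $F:X\to\ZZ^d$ is a bi-Lipschitz bijection. Then for each $\beta\in\B$,
\[\min_{k\in J_\beta}\Delta_k=O\bigl(N_\beta^{-1/3}\bigr),\]
where the implied constant depends only on $d$ and on the bi-Lipschitz constant $K$ of $F$.
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $d$ and $K$. Put $N=N_\beta$ and $s=s_\beta$, and let $e_1$ be the first coordinate vector. For $0\leq t\leq N$ and $k=\beta+ts$, let $\Lambda_t$ be the maximum of
\[q^{-k}\,|F(z+q^ke_1)-F(z)|\]
over all $z\in\ZZ^d$ such that the restriction of $\xi$ to $z+\{0,\dots,q^k-1\}^d$ is a copy of $G_k$. Such points $z$ exist by (i), and the expression takes finitely many values. Since $0\leq\Lambda_t\leq K$, there is $t\geq1$ with
\begin{equation}\label{eq:pigeon}
\Lambda_{t-1}^2-\Lambda_t^2\leq K^2/N.
\end{equation}
Fix this $t$ and $k=\beta+ts$, and move the origin to a point $z$ where $\Lambda_t$ is attained. Put $\ell=q^{k-s}$ and $a=N\ell$, so that $q^k=Na$. For $0\leq b\leq N-1$ and $x\in\ZZ^d$, define
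\[S_b=ba\,e_1+[0,a)^d,\qquad V=\frac{F(Na\,e_1)-F(0)}{Na},\qquad D(x)=\frac{F(x+ae_1)-F(x)}a.\]
Thus $|V|=\Lambda_t$. Let $S=\ZZ^d\cap(S_0\cup\dots\cup S_{N-2})$.

We first show that $D$ is close to $V$ on most of $S$. Given $x\in S$, choose an index $p$ with $\norm{\ell p-x}\leq3\ell$ such that $p_1=\lfloor x_1/\ell\rfloor$, $p_2\equiv1\pmod3$, and $1\leq p_i\leq N^2-2$ for $i\geq2$. The cells with indices $p,p+e_1,\dots,p+(N-1)e_1$ are copies of $G_{k-s}$, except possibly the first one. Adding the increments of $F$ along their corners, we get
\[|D(x)|\leq\Lambda_{t-1}+O(1/N).\]
Next, for $x\in\ZZ^d\cap S_0$,
\[\sum_{b=0}^{N-2}D(x+ba\,e_1)=\frac{F(x+(N-1)ae_1)-F(x)}a=NV+O(1).\]
So the mean of $D$ over $S$ is $V+O(1/N)$. Expanding the square and using \eqref{eq:pigeon}, we obtain
\[\frac1{\#S}\sum_{x\in S}|D(x)-V|^2\leq\Lambda_{t-1}^2-\Lambda_t^2+O(1/N)\leq O(1/N).\]
There are at least $N/4$ odd integers $b$ in $[1,N-3]$. For one of them, the mean of $|D-V|^2$ over $\ZZ^d\cap S_b$ is $O(1/N)$. Put $\eta=N^{-1/3}$. By Chebyshev's inequality,
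\begin{equation}\label{eq:close}
|D(x)-V|\leq\eta
\end{equation}
for all but $O(\eta a^d)$ points $x\in\ZZ^d\cap S_b$.

We now compare the numbers of points of $X$ in $S_b$ and $S_{b+1}$. Choose $v\in\ZZ^d$ with $|v-aV|\leq\sqrt d$, and consider the injective map
\[\Phi:X\to X,\qquad\Phi(y)=F^{-1}(F(y)+v).\]
Let $x\in\ZZ^d\cap S_b$ satisfy \eqref{eq:close}, and let $y\in X\cap(x+[0,1)^d)$. Since $\eta a\geq1$, we have $|F(y)+v-F(x+ae_1)|=O(\eta a)$, and so $|\Phi(y)-(x+ae_1)|=O(\eta a)$. Hence $\Phi$ sends all but $O(\eta a^d)$ points of $X\cap S_b$ to within distance $O(\eta a)$ of $S_{b+1}$. It follows that
\[\N(X,S_b)-\N(X,S_{b+1})\leq O(\eta a^d).\]

On the other hand, neither $S_b$ nor $S_{b+1}$ contains a cell with $p_1\in\{0,N^2-1\}$. So the first two cases of (v) apply at corresponding positions in these two cubes. The remaining cells, at least a third of the total, are $P^1_{k-s}$ in $S_b$ and $P^0_{k-s}$ in $S_{b+1}$. Since $\Delta_{k-s}>0$,
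\[\N(X,S_b)-\N(X,S_{b+1})\geq\Delta_{k-s}\,a^d/3.\]
We conclude that $\Delta_{k-s}=O(\eta)$.
\end{proof}

\noindent$\bullet$ \emph{The choice of $\B$.}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In both parts, the bound on $M_X$ is \eqref{eq:rep}.

(a) Take $\B=\emptyset$. By \eqref{eq:Theta} and Lemma \ref{lem:contrast}, $\inf_k\Delta_k>0$. Both plain blocks of every level appear in $\xi$, so $\N(X,U)/l(U)^d$ has no uniform limit. Since $X$ is the set of points where a patch of radius $1/4$ occurs, $X$ does not have uniform patch frequencies.

(b) By \eqref{eq:Theta} and the hypothesis, there is a constant $C_1$, depending only on $d$, such that
\begin{equation}\label{eq:beta}
\Theta_\beta\leq C_1\gamma\log\beta
\end{equation}
for infinitely many integers $\beta\geq q^{40d}$. We require that $C_1\gamma\leq1$. For such $\beta$, the monotonicity of $(\theta_n)$ gives
\[q^{-dw_\beta}\leq\theta_\beta\leq\frac{\log\beta}\beta\leq\beta^{-1/2},\]
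and so $w_\beta\geq(\log_q\beta)/(2d)\geq10s_\beta$. We can therefore choose an infinite set $\B$ of integers satisfying \eqref{eq:beta} for which \eqref{eq:B} holds. For $\beta\in\B$ we have $q^{2ds_\beta}=N_\beta^{4d}$, hence
\[\sum_{n\in J_\beta}\theta_nq^{d\sigma_n}\leq N_\beta^{4d+2}\,\theta_\beta\leq\beta^{1/8}\,\frac{\log\beta}\beta\leq\beta^{-1/2}.\]
The sum of these bounds over $\B$ is at most $1$. Also $\Theta_{2\beta}\leq2\Theta_\beta$. By Lemma \ref{lem:contrast} and \eqref{eq:beta}, for $\beta\in\B$ and $k\in J_\beta$,
\[\Delta_k\geq\exp\bigl(-C(1+2\Theta_\beta)\bigr)\geq c\,\beta^{-C_2\gamma},\]
where $C_2$ depends only on $d$. We fix $\gamma$ so that, in addition, $C_2\gamma\leq1/(160d)$. Since $\beta^{1/(40d)}<qN_\beta$, we obtain
\[\min_{k\in J_\beta}\Delta_k\geq c\,N_\beta^{-1/4}\qquad\text{for all }\beta\in\B.\]
As $N_\beta\to\infty$ along $\B$, Lemma \ref{lem:stretch} shows that $X$ is not rectifiable.
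\end{proof}

\begin{thebibliography}{9}

\bibitem{ACG} J. Aliste-Prieto, D. Coronel and J.-M. Gambaudo, \emph{Linearly repetitive Delone sets are rectifiable}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 275--290.

\bibitem{BD} A. Bhat and M. Dymond, \emph{Fast repetitivity in non-rectifiable Delone sets}, arXiv:2506.19114.

\bibitem{BK} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998), 273--282.

\bibitem{BK1} D. Burago and B. Kleiner, \emph{Rectifying separated nets}, Geom. Funct. Anal. \textbf{12} (2002), 80--92.

\bibitem{CN} M. I. Cortez and A. Navas, \emph{Some examples of repetitive, nonrectifiable Delone sets}, Geom. Topol. \textbf{20} (2016), 1909--1939.

\bibitem{DK} M. Dymond and V. Kalu\v{z}a, \emph{Highly irregular separated nets}, Israel J. Math. \textbf{253} (2023), 501--554.

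\bibitem{IV} I. Inoquio-Renteria and R. Viera, \emph{On rectifiability of Delone sets in intermediate regularity}, arXiv:2410.14933.

\bibitem{LP} J. C. Lagarias and P. A. B. Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 831--867.

\bibitem{M} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. \textbf{8} (1998), 304--314.

\end{thebibliography}

\end{document}
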